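\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{The oscillation and convergence ranks are equal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung, Ng and Tang proved that the ranks $\beta_\xi^*$ and $\gamma_\xi^*$ on the Baire class $\xi$ functions of a Polish space are essentially equivalent. Equality was left open, even for $\xi=1$. We show that $\beta_\xi^*=\gamma_\xi^*$ for every countable $\xi\ge1$. More generally, for all nonzero countable ordinals $\mu$ and $\nu$, we find the optimal bound on $\beta_\xi^*(f)$ which ensures that $f$ is a pointwise limit, with convergence rank at most $\nu$, of functions of rank at most $\mu$. This bound can be smaller than $\mu\cdot\nu$; for finite ordinals it is $\mu+\nu-1$. We also show that on an uncountable Polish space $\beta_\xi^*$ takes every nonzero countable value, which answers a question of the same authors, and we obtain the sharp form of their theorem that $\beta_\xi^*$ is not essentially multiplicative.
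\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\tau)$ be a Polish space. For $1\le\xi<\omega_1$, we write $\B_\xi(X)$ for the space of real-valued functions of Baire class $\xi$ on $X$, that is, the $\Sigma^0_{\xi+1}$-measurable functions. Kechris and Louveau \cite{KL} studied two ordinal measures of the complexity of a Baire class $1$ function: the oscillation rank $\beta$, which is read off from the function itself, and the convergence rank $\gamma$, which describes its best approximation by a sequence of continuous functions. On compact spaces the two ranks agree. This is proved in \cite{KL} for bounded functions and by Leung and Tang \cite[Theorem 5.5]{LT} in general. Elekes, Kiss and Vidny\'anszky \cite{EKV} defined corresponding ranks $\beta_\xi^*$ and $\gamma_\xi^*$ on $\B_\xi(X)$ for any Polish space $X$. They showed that on bounded functions these are essentially equivalent, meaning that they are dominated by the same powers of $\omega$. Leung, Ng and Tang \cite[Theorem 2.5 and Corollary 2.6]{LNT} removed the boundedness assumption. They left open whether $\beta=\gamma$ without compactness, which is a part of \cite[Question 8.1]{EKV}.

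In Section 2 we prove that $\beta=\gamma$ on every metrizable space, and hence that $\beta_\xi^*=\gamma_\xi^*$ on every Polish space (Theorem \ref{equal} and Corollary \ref{equalxi}). On a Polish space, one sequence of continuous functions even has each of its derived sets contained in the corresponding derived set of its limit.

This equality is the case $\mu=1$ of a more general problem. When is $f$ the limit of a sequence of convergence rank at most $\nu$ whose terms have oscillation rank at most $\mu$? By the main theorem of \cite{LT}, if $X$ is compact and $\mu,\nu$ are powers of $\omega$, this happens exactly when $\beta(f)\le\mu\cdot\nu$. In Sections 3 and 4 we determine the optimal sufficient bound for all $\mu$, $\nu$ and $\xi$, and for every uncountable Polish space (Theorem \ref{main}). It equals $\mu\cdot\nu$ except when the leading coefficient in the Cantor normal form of $\mu$ and the finite part of $\nu$ are both at least $2$.

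The examples are carried to the higher Baire classes by a linear map that preserves ranks exactly. This map has two further uses. It shows that $\beta_\xi^*$ attains every nonzero countable ordinal (Corollary \ref{range}), which answers the Question in \cite[Section 3]{LNT}. In Section 5 it yields the best bound for $\beta_\xi^*(fg)$ when $\beta_\xi^*(f)\le\omega^a$ and $\beta_\xi^*(g)\le\omega^b$, which sharpens \cite[Theorem 3.7]{LNT}.

We now fix the definitions. Let $X$ be a nonempty metrizable space, $P\subseteq X$ a closed set and $\ep>0$. For $f:X\to\R$, the set $D(f,\ep,P)$ consists of the points $x\in P$ such that every neighborhood of $x$ contains points $y,z\in P$ with $|f(y)-f(z)|\ge\ep$. For a sequence $(f_n)$ of functions, $D((f_n),\ep,P)$ consists of the points $x\in P$ such that, for every $N$, every neighborhood of $x$ contains a point $y\in P$ with $|f_m(y)-f_n(y)|\ge\ep$ for some $m,n\ge N$. The transfinite iterates $D^\alpha$ of these operations start from $P$, with intersections taken at limit stages.

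The rank $\beta(f)$ is the least countable $\alpha$ such that $D^\alpha(f,\ep,X)=\emptyset$ for all $\ep>0$, or $\omega_1$ if there is none. The rank $\gamma((f_n))$ is defined in the same way from $D^\alpha((f_n),\ep,X)$. If $f$ is a pointwise limit of continuous functions, $\gamma(f)$ is the minimum of $\gamma((f_n))$ over all sequences of continuous functions that converge pointwise to $f$. On a Polish space, $f\in\B_1(X)$ if and only if $\beta(f)<\omega_1$.

For a Polish space $(X,\tau)$, let $\T_\xi$ be the set of Polish topologies $\tau'$ with $\tau\subseteq\tau'\subseteq\Sigma^0_\xi(\tau)$. A subscript $\tau'$ indicates that a rank is computed in $(X,\tau')$. A function belongs to $\B_\xi(X)$ if and only if it is of Baire class $1$ for some $\tau'\in\T_\xi$; see \cite[5.2]{EKV}. The ranks $\beta_\xi^*(f)$ and $\gamma_\xi^*(f)$ are the minima of $\beta_{\tau'}(f)$ and $\gamma_{\tau'}(f)$ over these topologies. For a sequence we put $\gamma_\xi^*((f_n))=\min_{\tau'\in\T_\xi}\gamma_{\tau'}((f_n))$. Since $\T_1=\{\tau\}$, the case $\xi=1$ gives back $\beta$ and $\gamma$. Countably many members of $\T_\xi$ always generate a member of $\T_\xi$, by \cite[Lemma 13.3]{K}.

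\section{$\beta_\xi^*$ and $\gamma_\xi^*$ are equal}

In this section and the next, $X$ is a metrizable space with a compatible metric $d$ and open balls $B(x,\delta)$. The derived sets increase with $P$ and decrease with $\ep$. They are also local: if $U$ is open, the trace on $U$ of a derived set of $P$ is the corresponding derived set of $U\cap P$ in the space $U$. We use these facts freely. The first lemma is the argument of \cite[Section 2]{LT}, which does not need compactness.

\begin{lem}\label{easy}
\begin{enumerate}
\item[(a)] If $U$ is open, $P$ is closed and $|f-g|\le\ep$ on $U\cap P$, then $U\cap D^\alpha(f,3\ep,P)\subseteq D^\alpha(g,\ep,P)$ for all $\alpha$.
\item[(b)] If $f_n\to f$ pointwise and $\beta(f_n)\le\mu<\omega_1$ for all $n$, then
\[
D^{\mu\cdot\eta}(f,3\ep,X)\subseteq D^\eta((f_n),\ep,X)\quad\text{for all }\eta<\omega_1 .
\]
In particular, $\beta(f)\le\gamma(f)$ whenever $f$ is of Baire class $1$.
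\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the triangle inequality by induction on $\alpha$. For (b), let $x\in P\setminus D((f_n),\ep,P)$. There are an open $U\ni x$ and an $N$ such that $|f_N-f|\le\ep$ on $U\cap P$. By (a), $x\notin D^\mu(f,3\ep,P)$. Thus $D^\mu(f,3\ep,P)\subseteq D((f_n),\ep,P)$ for every closed $P$, and (b) follows by induction on $\eta$.
\end{proof}

It is convenient to record a decreasing family of closed sets by an ordinal-valued function. A \emph{height} on $X$ is a function $r:X\to\omega_1$ such that all the sets $\{r\ge\alpha\}$ are closed. Equivalently, $r\le r(x)$ on a neighborhood of each point $x$. The sets $\{r=\alpha\}$ are the \emph{levels} of $r$. We say that $r$ \emph{controls} $(f,\ep)$ if each $x$ has a neighborhood $U$ such that
\[
|f(y)-f(z)|<\ep\quad\text{for all }y,z\in U\cap\{r=r(x)\}.
\]
It \emph{controls} $((f_n),\ep)$ if for each $x$ there are a neighborhood $U$ and an $N$ such that
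\[
|f_m(y)-f_n(y)|<\ep\quad\text{for all }m,n\ge N\text{ and }y\in U\cap\{r=r(x)\}.
\]
We write $\oplus$ for the natural (Hessenberg) sum of ordinals.

\begin{lem}\label{heights}
Let $\phi$ be a function or a sequence of functions on $X$, and let $\zeta<\omega_1$.
\begin{enumerate}
\item[(a)] If a height $r$ controls $(\phi,\ep)$, then $D^\alpha(\phi,\ep,X)\subseteq\{r\ge\alpha\}$ for all $\alpha$. In particular, if $r<\zeta$ everywhere and the restriction of $f$ to each level of $r$ is continuous, then $\beta(f)\le\zeta$.
\item[(b)] If $D^\zeta(\phi,\ep,X)=\emptyset$, then $r(x)=\max\{\alpha:x\in D^\alpha(\phi,\ep,X)\}$ defines a height $r<\zeta$ that controls $(\phi,\ep)$. We call it the \emph{canonical height} of $(\phi,\ep)$.
\item[(c)] If $r_1,\dots,r_n$ are heights, then so is $r=r_1\oplus\dots\oplus r_n$, and each $r_k$ is locally constant on each level of $r$.
\item[(d)] If $s:W\to X$ is a continuous map of metrizable spaces, then $\beta(f\circ s)\le\beta(f)$ and $\gamma((f_n\circ s))\le\gamma((f_n))$.
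\end{enumerate}
\end{lem}

\begin{proof}
Control means precisely that $D(\phi,\ep,\{r\ge\alpha\})\subseteq\{r\ge\alpha+1\}$ for all $\alpha$. This gives (a) and (b). For (c), take a neighborhood of $x$ on which $r_k\le r_k(x)$ for all $k$. The natural sum is strictly increasing in each variable. Hence $r(y)\le r(x)$ on this neighborhood, with equality only if $r_k(y)=r_k(x)$ for all $k$. For (d), compose the canonical heights with $s$ and apply (a).
\end{proof}

By (d), passing to a finer metrizable topology does not increase these ranks. Given a height $r$ and $n\ge1$, put
\[
Y_n(r)=\{x\in X: r\le r(x)\text{ on }B(x,1/n)\}.
\]
For a canonical height, these are the sets used in the proof of \cite[Proposition 2.3]{LNT}.

\begin{lem}\label{Y}
The set $Y_n(r)$ is closed, and any two of its points at distance less than $1/n$ have the same height. For each $x\in X$ and all sufficiently large $N$,
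\begin{equation}\label{eY}
B(x,1/N)\cap\{r=r(x)\}\subseteq Y_n(r)\quad\text{for all }n\ge N.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $x_j\in Y_n(r)$ and $x_j\to x$. If $y\in B(x,1/n)$, then $r(y)\le r(x_j)\le r(x)$ for large $j$. Thus $x\in Y_n(r)$. The second assertion is immediate from the definition. Finally, (\ref{eY}) holds as soon as $r\le r(x)$ on $B(x,2/N)$.
\end{proof}

In \cite{LNT}, a function is approximated for one $\ep$ at a time, and exactness is lost in the passage to the uniform limit. We avoid that step by treating finitely many values of $\ep$ with a single partition of unity. The next lemma extends the construction of \cite[Lemma 3.1]{LT} to several closed sets, which need not be related in any way.

\begin{lem}\label{simul}
Let $f:X\to\R$ and $\delta>0$. Let $Y_1,\dots,Y_n$ be closed sets with $D(f,\ep_k,Y_k)=\emptyset$ for $1\le k\le n$. There is a continuous $g:X\to\R$ such that, for every $k$ and every $y\in Y_k$,
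\[
|g(y)-f(y)|<\ep_k\quad\text{and}\quad g(y)\in\conv f(Y_k\cap B(y,\delta)).
\]
\end{lem}

\begin{proof}
For each $x\in X$, choose an open neighborhood $U_x\subseteq B(x,\delta)$ such that the following holds for every $k$. If $x\notin Y_k$, then $U_x\cap Y_k=\emptyset$. If $x\in Y_k$, then $|f-f(x)|<\ep_k$ on $U_x\cap Y_k$. Let $(\varphi_x)_{x\in X}$ be a locally finite partition of unity with $\varphi_x=0$ outside $U_x$, and put $g=\sum_xf(x)\varphi_x$.

Suppose that $y\in Y_k$ and $\varphi_x(y)>0$. Then $U_x$ meets $Y_k$, so $x\in Y_k$. Hence $x\in Y_k\cap B(y,\delta)$ and $|f(x)-f(y)|<\ep_k$. Both assertions follow, since $g(y)$ is a convex combination of these values $f(x)$.
\end{proof}

\begin{thm}\label{equal}
Let $X$ be metrizable and let $f:X\to\R$ satisfy $\beta(f)<\omega_1$. There is a sequence $(f_n)$ of continuous functions converging pointwise to $f$ such that
\begin{equation}\label{incl}
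D^\alpha((f_n),\ep,X)\subseteq D^\alpha(f,\ep,X)
\end{equation}
for all $\alpha<\omega_1$ and all rational $\ep>0$. If $X$ is separable, this can be arranged for all real $\ep>0$. Consequently, $\beta(f)=\gamma(f)$ for every Baire class $1$ function on a metrizable space.
\end{thm}

\begin{proof}
Let $E=\{\ep_k:k\ge1\}$ be a countable subset of $(0,\infty)$ that contains the positive rationals, and let $r_k$ be the canonical height of $(f,\ep_k)$. Since $r_k$ is locally constant on $Y_n(r_k)$, we have $D(f,\ep_k,Y_n(r_k))=\emptyset$. Let $f_n$ be the function given by Lemma \ref{simul} for the sets $Y_n(r_1),\dots,Y_n(r_n)$ and $\delta=1/n$.

Fix $x$ and $k$. Choose $N\ge k$ so large that (\ref{eY}) holds for $r_k$ and that any two values of $f$ on
\[
S=B(x,2/N)\cap\{r_k=r_k(x)\}
\]
differ by less than $\ep_k$. Then any two points of $\conv f(S)$ also differ by less than $\ep_k$. Let $y\in B(x,1/N)\cap\{r_k=r_k(x)\}$ and $n\ge N$. By Lemma \ref{Y}, $y\in Y_n(r_k)$ and $Y_n(r_k)\cap B(y,1/n)\subseteq S$. Therefore $f_n(y)\in\conv f(S)$. It follows that $|f_n(x)-f(x)|<\ep_k$ for $n\ge N$, and that $r_k$ controls $((f_n),\ep_k)$. Thus $f_n\to f$ pointwise, and Lemma \ref{heights}(a) gives (\ref{incl}) for all $\ep\in E$.

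Now suppose that $X$ has a countable base $\mathcal V$. For $V\in\mathcal V$ and $\alpha\le\beta(f)$, put
\[
I_{V,\alpha}=\{\ep>0:V\cap D^\alpha(f,\ep,X)=\emptyset\}.
\]
There are countably many such sets. We may therefore choose $E$ so that, whenever $\ep\in I_{V,\alpha}$, there is $\ep'\in E\cap I_{V,\alpha}$ with $\ep'\le\ep$. Let $\alpha\le\beta(f)$ and $x\notin D^\alpha(f,\ep,X)$. Take $V\ni x$ with $\ep\in I_{V,\alpha}$, and take $\ep'$ as above. Then $x$ lies outside
\[
D^\alpha(f,\ep',X)\supseteq D^\alpha((f_n),\ep',X)\supseteq D^\alpha((f_n),\ep,X).
\]
This proves (\ref{incl}) for $\alpha\le\beta(f)$, and both sides are empty for larger $\alpha$.

Finally, (\ref{incl}) gives $\gamma(f)\le\beta(f)$, an inequality which is trivial if $\beta(f)=\omega_1$. The reverse inequality is in Lemma \ref{easy}.
\end{proof}

\noindent\textbf{Remark}. The $\ep$ on the right of (\ref{incl}) cannot be replaced by $c\ep$ with $c>1$. Indeed, for $f=\chi_{\{0\}}$ on $\R$, the set $D(f,\ep,\R)$ is empty if $\ep>1$. But if $\ep<1$, then $0\in D((f_n),\ep,\R)$ for every sequence of continuous functions converging pointwise to $f$.

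\begin{cor}\label{equalxi}
Let $X$ be a Polish space and $1\le\xi<\omega_1$. Then $\beta_\xi^*(f)=\gamma_\xi^*(f)$ for all $f\in\B_\xi(X)$.
\end{cor}

\begin{proof}
The two ranks are minima over the same set of topologies $\tau'$, and $\beta_{\tau'}(f)=\gamma_{\tau'}(f)$ for each of them.
\end{proof}

\section{Limits of functions of small oscillation rank}

Let $\mu$ and $\nu$ be nonzero countable ordinals. We call $f$ a \emph{$(\mu,\nu)$-limit} if it is the pointwise limit of a sequence $(f_n)$ with $\sup_n\beta(f_n)\le\mu$ and $\gamma((f_n))\le\nu$. By Lemma \ref{easy}, such a function satisfies $\beta(f)\le\mu\cdot\nu$. In this section we find the best possible converse.

Let $\pi$ be the largest power of $\omega$ not exceeding $\mu$, so that $\pi=1$ when $\mu$ is finite. Write
\begin{equation}\label{cnf}
\mu=\pi\cdot c+\rho,\qquad \nu=\lambda+m,
\end{equation}
where $1\le c<\omega$, $\rho<\pi$, $m<\omega$, and $\lambda$ is zero or a limit ordinal. Define
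\[
\mu*\nu=
\begin{cases}
\pi\cdot\lambda&\text{if }m=0,\\
\pi\cdot\lambda+\pi\cdot(c+m-1)+\rho&\text{if }m\ge1.
\end{cases}
\]
For comparison, $\mu\cdot\lambda=\pi\cdot\lambda$, and $\mu\cdot\nu=\pi\cdot\lambda+\pi\cdot cm+\rho$ if $m\ge1$. Thus $\mu*\nu\le\mu\cdot\nu$, and
\begin{equation}\label{compare}
\mu*\nu=\mu\cdot\nu\quad\text{if and only if}\quad c=1\text{ or }m\le1.
\end{equation}

We first extend Lemma \ref{simul} from continuous functions to functions of rank at most $\pi$.

\begin{lem}\label{simulpi}
Let $Y_1,\dots,Y_n$ be closed subsets of a metrizable space $W$ and let $f:W\to\R$. Suppose that each $Y_k$ carries a height $t_k<\pi$ that controls $(f|_{Y_k},\ep_k)$. Then there is $g:W\to\R$ such that $\beta(g)\le\pi$ and $|g-f|<\ep_k$ on $Y_k$ for every $k$.
\end{lem}

\begin{proof}
Extend $t_k$ to a height on $W$ by giving it the value $0$ outside $Y_k$, and let $t=t_1\oplus\dots\oplus t_n$. Since $\pi$ is a power of $\omega$, we have $t<\pi$. Let $S$ be a level of $t$. Each $t_k$ is locally constant on $S$, so $D(f,\ep_k,S\cap Y_k)=\emptyset$ in the space $S$. Apply Lemma \ref{simul} in $S$ to define $g|_S$. The resulting function $g$ is continuous on each level of $t$, and hence $\beta(g)\le\pi$.
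\end{proof}

\begin{thm}\label{positive}
If $X$ is metrizable and $\beta(f)\le\mu*\nu$, then $f$ is a $(\mu,\nu)$-limit.
\end{thm}

\begin{proof}
Put $\theta=0$ if $m=0$, and $\theta=\pi\cdot(c-1)+\rho$ otherwise. Then
\[
\mu*\nu=\pi\cdot\nu+\theta\quad\text{and}\quad\pi+\theta\le\mu.
\]
Let $r_k$ be the canonical height of $(f,1/k)$. The closed sets $Z_k=\{r_k\ge\pi\cdot\nu\}$ increase with $k$, and they are empty if $\theta=0$. Let $q_k(x)$ be the largest $\eta<\nu$ such that $\pi\cdot\eta\le r_k(x)$. It exists because either $\nu$ is a successor or $r_k<\pi\cdot\nu$. Since $\{q_k\ge\eta\}=\{r_k\ge\pi\cdot\eta\}$ for $\eta<\nu$, the function $q_k$ is a height.

Fix $n$ and let $W=X\setminus Z_n$. For $k\le n$, we have $r_k<\pi\cdot\nu$ on $W$. So we may write $r_k=\pi\cdot q_k+t_k$ on $W$, with $t_k<\pi$. On the relatively closed set $Y_n(q_k)\cap W$ the function $q_k$ is locally constant. Hence $t_k$ is a height on this set and controls $(f,1/k)$ there. Let $g:W\to\R$ be given by Lemma \ref{simulpi} for these $n$ sets. Define $f_n=g$ on $W$ and $f_n=f$ on $Z_n$. Then
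\begin{equation}\label{approx}
|f_n-f|<1/k\quad\text{on }Y_n(q_k),\qquad k\le n.
\end{equation}

Let $0<\ep\le1/n$. Since $W$ is open and $\beta(g)\le\pi$, we have $D^\pi(f_n,\ep,X)\subseteq Z_n$. Therefore
\[
D^{\pi+\theta}(f_n,\ep,X)\subseteq D^\theta(f,\ep,Z_n)\subseteq D^{\pi\cdot\nu+\theta}(f,\ep,X)=\emptyset,
\]
and $\beta(f_n)\le\mu$. By (\ref{eY}) and (\ref{approx}), $f_n\to f$ pointwise and $q_k$ controls $((f_n),2/k)$ for every $k$. As $q_k<\nu$, we conclude that $\gamma((f_n))\le\nu$.
\end{proof}

We show next that $\mu*\nu$ cannot be increased. The examples are built on the Cantor space $C=2^\omega$. An ordinal is \emph{odd} if its finite part is odd.

\begin{lem}\label{odd}
Let $1\le\zeta<\omega_1$. Let $P_1,P_2,\dots$ be pairwise disjoint compact subsets of $C$, possibly empty, and let $t_j<\zeta$ be a height on $P_j$. Define $h(x)=1/j$ if $x\in P_j$ and $t_j(x)$ is odd, and $h(x)=0$ at all other points of $C$. Then $\beta(h)\le\zeta$.
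\end{lem}

\begin{proof}
Given $N$, let $r=t_j$ on $P_j$ for $j\le N$, and $r=0$ elsewhere. Then $r$ is a height on $C$ and $r<\zeta$. On the level $\{r=0\}$ we have $0\le h<1/N$, and on every other level $h$ is locally constant. So $r$ controls $(h,1/N)$.
\end{proof}

For $\sigma<\omega_1$, a \emph{$\sigma$-block} is a subset $K$ of $C$ homeomorphic to the ordinal interval $[1,\omega^\sigma]$. Every nonempty open subset of $C$ contains one. Let $t_K(x)$ be the largest $\alpha$ such that $x$ belongs to the Cantor--Bendixson derivative $K^{(\alpha)}$. This is a height on $K$ with maximum $\sigma$. Let $A_K$ be the set where $t_K$ is odd. Then
\begin{equation}\label{block}
D^\alpha(\chi_{A_K},1,K)=K^{(\alpha)}\quad\text{for all }\alpha.
\end{equation}
This follows by induction. The points of height $\alpha$ are isolated in $K^{(\alpha)}$, each point of height $\alpha+1$ is a limit of them, and the points of height $\alpha+1$ are dense in $K^{(\alpha+1)}$. By (\ref{block}) and Lemma \ref{odd}, the function $\chi_{A_K}$ on $C$ has oscillation rank $\sigma+1$.

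\begin{lem}\label{examples}
\begin{enumerate}
\item[(a)] Every nonzero countable ordinal is equal to $\beta(h)$ for some $h:C\to[0,1]$.
\item[(b)] For every $\sigma<\omega_1$ there is $h_\sigma:C\to[0,1]$ such that $\beta(h_\sigma)=\sigma+1$ and $\bigcup_{\ep>0}D^\sigma(h_\sigma,\ep,C)$ is dense in $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(V_j)$ be a base of nonempty open subsets of $C$, and let $(\sigma_j)$ be any sequence of countable ordinals. Blocks are closed and nowhere dense, so we can successively choose pairwise disjoint $\sigma_j$-blocks $K_j\subseteq V_j$. Let $h$ be the function of Lemma \ref{odd} for the heights $t_{K_j}$. By (\ref{block}), $D^{\sigma_j}(h,1/j,C)$ meets $V_j$. Hence $\beta(h)=\sup_j(\sigma_j+1)$. This proves (a), and the choice $\sigma_j=\sigma$ proves (b).
\end{proof}

\begin{thm}\label{negative}
There is a bounded function $f$ on $C$ with $\beta(f)=(\mu*\nu)+1$ that is not a $(\mu,\nu)$-limit.
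\end{thm}

\begin{proof}
If $m=0$, then $\mu*\nu=\mu\cdot\nu$, and the result follows from Lemmas \ref{easy}(b) and \ref{examples}(a). Assume that $m\ge1$. Put $\ell=c+m$ and
\[
\sigma_0=\pi\cdot\lambda,\qquad\sigma_1=\dots=\sigma_{\ell-1}=\pi,\qquad\sigma_\ell=\rho.
\]
Then $\sigma_0\oplus\dots\oplus\sigma_\ell=\mu*\nu$. On $Z=C^{\ell+1}$, which is homeomorphic to $C$, define
\[
f(z_0,\dots,z_\ell)=h_{\sigma_0}(z_0)+\dots+h_{\sigma_\ell}(z_\ell).
\]
If $r_i$ is the canonical height of $(h_{\sigma_i},\ep)$, then $r_i\le\sigma_i$. By Lemma \ref{heights}(c), the height $r_0(z_0)\oplus\dots\oplus r_\ell(z_\ell)$ controls $(f,(\ell+1)\ep)$. Thus $\beta(f)\le(\mu*\nu)+1$. It remains to prove that $f$ is not a $(\mu,\nu)$-limit, since equality then follows from Theorem \ref{positive}.

Suppose that $f_n\to f$ pointwise, that $\beta(f_n)\le\mu$ for all $n$, and that $\gamma((f_n))\le\nu$. We choose a point $x=(x_0,\dots,x_\ell)$ one coordinate at a time. Along with $x_i$ we choose a number $\ep_i>0$ and a nonempty relatively open subset $V_i$ of
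\[
L_i=\{z\in Z:z_j=x_j\text{ for all }j\le i\}.
\]
Start with $V_{-1}=L_{-1}=Z$ and $\ep_{-1}=1$. At step $i$, the projection of $V_{i-1}$ to the $i$th coordinate is a nonempty open subset of $C$. By Lemma \ref{examples}(b), it contains a point $x_i\in D^{\sigma_i}(h_{\sigma_i},3\ep_i,C)$ for some $\ep_i\le\ep_{i-1}$. Let $q_i$ be the canonical height of $((f_n),\ep_i)$ on $Z$. Let $p_i$ be the minimum of $q_i$ on the nonempty set $V_{i-1}\cap L_i$, and let $V_i$ be the part of this set where $q_i=p_i$. Since $\{q_i\le p_i\}$ is open, $V_i$ is relatively open in $L_i$.

If we vary only the $i$th coordinate of a point of $L_i$, we obtain a copy of $C$ in $L_{i-1}$ on which $f$ differs from $h_{\sigma_i}$ by a constant. Hence
\begin{equation}\label{flag}
L_i\subseteq D^{\sigma_i}(f,3\ep_i,L_{i-1}),\qquad0\le i\le\ell.
\end{equation}
The sets $V_i$ decrease to $V_\ell=\{x\}$, so $p_i=q_i(x)$. Also $q_0\le\dots\le q_\ell<\nu$. Since $\sigma_0=\mu\cdot\lambda$, Lemma \ref{easy}(b) and (\ref{flag}) give $p_0\ge\lambda$. Thus
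\[
\lambda\le p_0\le p_1\le\dots\le p_\ell<\lambda+m.
\]
At most $m-1$ of the inequalities $p_{i-1}\le p_i$ are strict. So the set
\[
I=\{i:1\le i\le\ell,\ p_{i-1}=p_i\}
\]
has at least $c+1$ elements.

Because $q_i$ controls $((f_n),\ep_i)$, there are an open neighborhood $U$ of $x$ and an $N$ such that, for $0\le i\le\ell$,
\[
U\cap L_i\subseteq V_i,\qquad q_i\le p_i\text{ on }U,\qquad|f_N-f|\le\ep_i\text{ on }U\cap\{q_i=p_i\}.
\]
Let $i\in I$. On $U\cap L_{i-1}$ we have $p_i\ge q_i\ge q_{i-1}=p_{i-1}=p_i$. Hence $|f_N-f|\le\ep_i$ on the whole of $U\cap L_{i-1}$. By (\ref{flag}) and Lemma \ref{easy}(a),
\[
U\cap L_i\subseteq D^{\sigma_i}(f_N,\ep_\ell,U\cap L_{i-1}),\qquad i\in I,
\]
where the derived set is computed in $U$. For $i\notin I$ we still have $U\cap L_i\subseteq U\cap L_{i-1}$. Combining these inclusions for $i=1,\dots,\ell$, we obtain $x\in D^\sigma(f_N,\ep_\ell,Z)$, where $\sigma$ is the ordinal sum of the $\sigma_i$, $i\in I$, in increasing order of $i$. The first $c$ terms of this sum are equal to $\pi$, and the next one is at least $\rho$. So $\sigma\ge\mu$, which contradicts $\beta(f_N)\le\mu$.
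\end{proof}

\noindent\textbf{Remark}. Thomae's function $h$ on $\R$, which equals $1/q$ at a reduced fraction $p/q$ and $0$ at the irrationals, has the two properties required of $h_1$. The same proof shows that $h(x)+h(y)+h(z)$ has oscillation rank $4$ on $\R^3$ and is not a $(2,2)$-limit.

\section{Transfer to Baire class $\xi$}

A lower bound for $\beta_\xi^*$ has to hold for all topologies in $\T_\xi$ at once. We obtain such bounds from a topological form of the jump inversion theorem of Friedberg \cite{F} and MacIntyre \cite{M}. Uniform jump inversion is used in a similar way by Kihara and Montalb\'an \cite{KM} to study Wadge degrees. We give a direct proof of the form that we need.

Say that a set $S$ \emph{decides} a set $A$ if $S\subseteq A$ or $S\cap A=\emptyset$. A \emph{$\xi$-jump} is a $\Sigma^0_\xi$-measurable map $J:C\to C$ with the following property. For every countable family $\mathcal A$ of $\Sigma^0_\xi$ subsets of $C$, there is a continuous $s:C\to C$ such that $J\circ s=\id$ and $s^{-1}(A)$ is open for all $A\in\mathcal A$. The jump is \emph{strong} if, given also a clopen set $E$, we can choose $s$ so that $s(C)$ decides $E$.

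We use two standard facts about the Borel hierarchy of $C$. They hold for countable ordinals $\zeta\ge1$ and $\theta\ge0$, and both follow by induction on $\theta$.
\begin{enumerate}
\item[(B1)] If $J$ is $\Sigma^0_\zeta$-measurable and $A\in\Sigma^0_{1+\theta}$, then $J^{-1}(A)\in\Sigma^0_{\zeta+\theta}$.
\item[(B2)] For each $A\in\Sigma^0_{\zeta+\theta}$ there is a countable family $\mathcal A\subseteq\Sigma^0_\zeta$ such that $s^{-1}(A)\in\Sigma^0_{1+\theta}$ whenever the preimages under $s$ of all members of $\mathcal A$ are open.
\end{enumerate}

\begin{prop}\label{jump}
For $2\le\xi<\omega_1$ there is a $\xi$-jump. If $\xi$ is a successor, there is a strong one.
\end{prop}

\begin{proof}
We use induction on $\xi$. Below, $u$ ranges over finite binary sequences.

\medskip
\noindent\underline{Case 1}. $\xi=2$.

\medskip
Let $K$ be an $\omega$-block and let $\chi=\chi_{A_K}$. The product $K^\omega$ is homeomorphic to $C$, and we use it as the domain of $J$. Put $J(z)=(\chi(z_n))_{n<\omega}$. Every subset of $K$ is $F_\sigma$, so $J$ is $\Sigma^0_2$-measurable. For $j<\omega$, call a closed set $P\subseteq K$ \emph{$j$-large} if $D^j(\chi,1,P)\ne\emptyset$. By (\ref{block}), $K$ is $j$-large for all $j$.

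\medskip
\noindent\underline{Claim}. If $P_n$ is $2j_n$-large for each $n$ and $G\subseteq K^\omega$ is open, then there are $j_n$-large sets $Q_n\subseteq P_n$ such that $\prod_nQ_n$ decides $G$.

\medskip
The sets $P_n'=D^{j_n}(\chi,1,P_n)$ are $j_n$-large. If $\prod_nP_n'$ misses $G$, take $Q_n=P_n'$. Otherwise, choose $z\in G\cap\prod_nP'_n$ and a basic clopen neighborhood $\prod_nU_n\subseteq G$ of $z$. Then $Q_n=P_n\cap U_n$ is $j_n$-large, since $z_n\in D^{j_n}(\chi,1,Q_n)$. This proves the claim.

Given $\mathcal A$ and $E$, choose open sets $G_0=E,G_1,G_2,\dots$ such that each member of $\mathcal A$ is a union of complements of some of the $G_k$. We construct products $B_u=\prod_nP_{u,n}$, which decrease as $u$ is extended, such that for $u$ of length $k$:
\begin{enumerate}
\item[(i)] $B_u$ decides $G_k$;
\item[(ii)] for $n<k$, $P_{u,n}$ is a single point at which $\chi$ takes the value $u(n)$;
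\item[(iii)] for $n\ge k$, $P_{u,n}$ is $2^{n-k}$-large.
\end{enumerate}
The claim, with $P_n=K$ and $j_n=2^n$, gives $B_\emptyset$. Suppose that $B_u$ is given, with $u$ of length $k$, and let $i\in\{0,1\}$. As $P_{u,k}$ is $1$-large, it contains a point where $\chi=i$. Replace $P_{u,k}$ by this point. Then apply the claim to $G_{k+1}$, with $j_n=0$ for $n\le k$ and $j_n=2^{n-k-1}$ for $n>k$. This gives $B_{u^\frown i}$.

For $y\in C$, let $s(y)$ be the unique point of $\bigcap_kB_{y|k}$. By (ii), $s$ is continuous and $J\circ s=\id$. By (i), each $s^{-1}(G_k)$ is clopen and $s(C)$ decides $E$. So $J$ is a strong $2$-jump.

\medskip
\noindent\underline{Case 2}. $\xi=\eta+1$ with $\eta\ge2$.

\medskip
Let $J'$ be an $\eta$-jump and $J''$ a strong $2$-jump. By (B1), $J=J''\circ J'$ is $\Sigma^0_\xi$-measurable. Given $\mathcal A$ and $E$, (B2) provides a continuous right inverse $s'$ of $J'$ such that $(s')^{-1}(A)\in\Sigma^0_2$ for all $A\in\mathcal A$. Choose a continuous right inverse $s''$ of $J''$ under which these sets have open preimages and whose range decides the clopen set $(s')^{-1}(E)$. Then $s=s'\circ s''$ is as required.

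\medskip
\noindent\underline{Case 3}. $\xi$ is a limit ordinal.

\medskip
Choose successor ordinals $1=\xi_0<\xi_1<\cdots$ with supremum $\xi$, and write $\xi_{n+1}=\xi_n+\eta_n$. Then $1+\eta_n$ is a successor and $2\le1+\eta_n<\xi$. Let $H_n$ be a strong $(1+\eta_n)$-jump. Define $J$ and auxiliary maps $R_n:C\to C$ by $R_0=\id$ and
\[
H_n(R_n(z))=J(z)(n)^\frown R_{n+1}(z).
\]
Thus $J(z)(n)$ is the first digit of $H_n(R_n(z))$, and $R_{n+1}(z)$ consists of the remaining digits. By (B1) and induction, $H_n\circ R_n$ and $R_{n+1}$ are $\Sigma^0_{\xi_{n+1}}$-measurable. So $J$ is $\Sigma^0_\xi$-measurable.

Let $\mathcal A\subseteq\Sigma^0_\xi$ be countable. A $\Pi^0_\zeta$ set with $\zeta<\xi$ belongs to $\Delta^0_{\xi_k}$ for all large $k$. Inserting empty sets where necessary, we can therefore find a sequence of sets $A_k\in\Delta^0_{\xi_k}$, $k<\omega$, which includes all clopen sets and is such that each member of $\mathcal A$ is a union of some of its terms. We construct continuous maps $\psi_u:C\to C$ such that for $u$ of length $n$:
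\begin{enumerate}
\item[(i)] $R_n\circ\psi_u=\id$, and $J(\psi_u(w))$ extends $u$ for all $w\in C$;
\item[(ii)] $\psi_u(C)$ decides $A_k$ for $k<n$;
\item[(iii)] $\psi_u^{-1}(A_k)\in\Delta^0_{1+\eta_n+\dots+\eta_{k-1}}$ for $k\ge n$; in particular, $\psi_u^{-1}(A_n)$ is clopen.
\end{enumerate}
Take $\psi_\emptyset=\id$. Given $\psi_u$, apply (B2) with $\zeta=1+\eta_n$ to the sets $\psi_u^{-1}(A_k)$, $k>n$, and to their complements. As $H_n$ is a strong jump, it has a continuous right inverse $s_u$ whose range decides $\psi_u^{-1}(A_n)$ and which satisfies
\[
s_u^{-1}(\psi_u^{-1}(A_k))\in\Delta^0_{1+\eta_{n+1}+\dots+\eta_{k-1}}\quad\text{for all }k>n.
\]
Then the maps $\psi_{u^\frown i}(w)=\psi_u(s_u(i^\frown w))$, $i=0,1$, satisfy (i)--(iii).

For $y\in C$, the compact sets $\psi_{y|n}(C)$ decrease. Let $s(y)$ be any point of their intersection. By (i), $J\circ s=\id$. By (ii), whether $s(y)\in A_k$ depends only on $y|(k+1)$, so $s^{-1}(A_k)$ is clopen. Since the $A_k$ include all clopen sets, $s$ is continuous. Finally, $s^{-1}(A)$ is open for each $A\in\mathcal A$.
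\end{proof}

For $\xi=1$ we use the extension operator of Dugundji \cite{D} instead. For compact spaces, extensions that preserve $\beta$ were obtained in \cite[Section 3]{LT}.

\begin{lem}\label{extend}
Let $F$ be a nonempty closed subset of a metrizable space $X$. There is a linear map $T:\R^F\to\R^X$, taking bounded functions to bounded functions, such that $(Tf)|_F=f$ and $\beta(Tf)\le\beta(f)$ for all $f$.
\end{lem}

\begin{proof}
For $y\notin F$, choose $a_y\in F$ with $d(y,a_y)<2d(y,F)$. Let $(\varphi_y)$ be a locally finite partition of unity on $X\setminus F$ with $\varphi_y=0$ outside $B(y,d(y,F)/2)$. Put $Tf=f$ on $F$ and $Tf=\sum_yf(a_y)\varphi_y$ on $X\setminus F$. Then $Tf$ is continuous on $X\setminus F$.

If $x\in F$ and $\varphi_y(z)>0$, then $d(y,F)\le2d(z,x)$, and so $d(a_y,x)\le6d(z,x)$. Hence $Tf$ maps $B(x,\delta)$ into $\conv f(F\cap B(x,6\delta))$. It follows that $D(Tf,\ep,X)\subseteq D(f,\ep,F)$. By induction, $D^\alpha(Tf,\ep,X)\subseteq D^\alpha(f,\ep,F)$ for all $\alpha\ge1$.
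\end{proof}

\begin{prop}\label{transfer}
Let $X$ be an uncountable Polish space and $1\le\xi<\omega_1$. There is a linear map $T:\B_1(C)\to\B_\xi(X)$, taking bounded functions to bounded functions, with the following properties.
\begin{enumerate}
\item[(a)] For every $\tau'\in\T_\xi$ there is a continuous $s:C\to(X,\tau')$ such that $(Tf)\circ s=f$ for all $f\in\B_1(C)$.
\item[(b)] $\beta_\xi^*(Tf)=\beta(f)$ for all $f\in\B_1(C)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{heights}(d), (a) implies $\beta_\xi^*(Tf)\ge\beta(f)$. So it suffices to obtain (a) and the opposite inequality. Identify $C$ with a compact subset of $X$. If $\xi=1$, take $T$ from Lemma \ref{extend} and let $s$ be the inclusion.

If $\xi\ge2$, extend a $\xi$-jump to a map $J:X\to C$ which is constant outside $C$, and put $Tf=f\circ J$. The preimages under $J$ of the countably many clopen subsets of $C$ are $\Delta^0_\xi$ in $X$. By Kuratowski's theorem \cite[Theorem 22.18]{K}, they are all clopen for some topology in $\T_\xi$. In this topology $J$ is continuous. Hence $Tf\in\B_\xi(X)$ and $\beta_\xi^*(Tf)\le\beta(f)$.

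Given any $\tau'\in\T_\xi$, apply the definition of a $\xi$-jump to the traces on $C$ of a countable base of $\tau'$. The resulting map $s$ is continuous into $(X,\tau')$, and $J\circ s=\id$. This proves (a).
\end{proof}

In \cite[Propositions 3.4 and 3.6]{LNT} it is shown that the range of $\beta_\xi^*$ contains all countable limit ordinals, and one of $\zeta+1$ and $\zeta+2$ for each nonzero countable $\zeta$. Lemma \ref{examples}(a) and Proposition \ref{transfer}(b) show that there are no gaps.

\begin{cor}\label{range}
Let $X$ be an uncountable Polish space, and let $\xi$ and $\zeta$ be nonzero countable ordinals. There is a bounded $f\in\B_\xi(X)$ with $\beta_\xi^*(f)=\gamma_\xi^*(f)=\zeta$.
\end{cor}

We can now state the results of Section 3 for all Baire classes. Call $f\in\B_\xi(X)$ a \emph{$(\mu,\nu)_\xi$-limit} if it is the pointwise limit of a sequence $(f_n)$ in $\B_\xi(X)$ with $\sup_n\beta_\xi^*(f_n)\le\mu$ and $\gamma_\xi^*((f_n))\le\nu$.

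\begin{thm}\label{main}
Let $X$ be a Polish space, and let $\xi,\mu,\nu$ be nonzero countable ordinals.
\begin{enumerate}
\item[(a)] Every $f\in\B_\xi(X)$ with $\beta_\xi^*(f)\le\mu*\nu$ is a $(\mu,\nu)_\xi$-limit.
\item[(b)] Every $(\mu,\nu)_\xi$-limit $f$ satisfies $\beta_\xi^*(f)\le\mu\cdot\nu$.
\item[(c)] If $X$ is uncountable, there is a bounded $f\in\B_\xi(X)$ with $\beta_\xi^*(f)=(\mu*\nu)+1$ that is not a $(\mu,\nu)_\xi$-limit.
\end{enumerate}
Thus, for uncountable $X$, the inequality $\beta_\xi^*(f)\le\mu\cdot\nu$ characterizes the $(\mu,\nu)_\xi$-limits if and only if $c=1$ or $m\le1$ in \textup{(\ref{cnf})}.
\end{thm}

\begin{proof}
Countably many topologies in $\T_\xi$ have a common refinement in $\T_\xi$, and refinement does not increase the ranks. Also, a function with countable rank $\beta_{\tau'}$ for some $\tau'\in\T_\xi$ belongs to $\B_\xi(X)$. Hence $f$ is a $(\mu,\nu)_\xi$-limit if and only if it is a $(\mu,\nu)$-limit on $(X,\tau')$ for some $\tau'\in\T_\xi$. Now (a) follows from Theorem \ref{positive}, and (b) from Lemma \ref{easy}(b).

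For (c), let $g$ be the function on $C$ given by Theorem \ref{negative}, and let $f=Tg$ with $T$ as in Proposition \ref{transfer}. Then $\beta_\xi^*(f)=(\mu*\nu)+1$. Suppose that $f$ is a $(\mu,\nu)$-limit on $(X,\tau')$ for some $\tau'\in\T_\xi$, and take $s$ from Proposition \ref{transfer}(a). By Lemma \ref{heights}(d), $g=f\circ s$ is a $(\mu,\nu)$-limit on $C$, a contradiction. The last assertion follows from (\ref{compare}).
\end{proof}

\section{The rank of a product}

By \cite[Theorem 3.7]{LNT}, if $\xi\ge2$ and $a\ge1$, the product of two functions of $\beta_\xi^*$-rank at most $\omega^a$ may have rank greater than $\omega^a$. We determine how large this rank can be. We use the following theorem from the last section of \cite{LT}, where it is also shown to be sharp: if $f$ and $g$ are functions on a compact metric space with $\beta(f)\le\omega^a$ and $\beta(g)\le\omega^b$, then
\begin{equation}\label{LTproduct}
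\beta(fg)\le\omega^{\max\{a+b,\,b+a\}}.
\end{equation}
A standard argument, similar to that of \cite[Lemma 4.13]{LNT}, removes the compactness assumption.

\begin{lem}\label{compact}
Let $X$ be metrizable and $\alpha<\omega_1$. If $x\in D^\alpha(h,\ep,X)$ and $U$ is an open neighborhood of $x$, then $x\in D^\alpha(h,\ep,K)$ for some compact $K\subseteq U$. Consequently, \textup{(\ref{LTproduct})} holds on every metrizable space.
\end{lem}

\begin{proof}
We use induction on $\alpha$. For $\alpha=0$ take $K=\{x\}$. Otherwise put $U_n=U\cap B(x,1/n)$. If $\alpha=\eta+1$, choose $y_n,z_n\in U_n\cap D^\eta(h,\ep,X)$ with $|h(y_n)-h(z_n)|\ge\ep$, and a compact $K_n\subseteq U_n$ with $y_n,z_n\in D^\eta(h,\ep,K_n)$. If $\alpha$ is a limit, choose ordinals $\alpha_n$ strictly increasing to $\alpha$, and a compact $K_n\subseteq U_n$ with $x\in D^{\alpha_n}(h,\ep,K_n)$. In either case $K=\{x\}\cup\bigcup_nK_n$ is as required.

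Thus, if (\ref{LTproduct}) failed on $X$, it would fail for the restrictions of $f$ and $g$ to some compact set.
\end{proof}

For the lower bound we divide a characteristic function by an integer-valued function, as in \cite[Proposition 3.2]{LNT}.

\begin{thm}\label{product}
Let $X$ be an uncountable Polish space, and let $\xi,a,b$ be nonzero countable ordinals. The supremum of $\beta_\xi^*(fg)$, over all $f,g\in\B_\xi(X)$ with $\beta_\xi^*(f)\le\omega^a$ and $\beta_\xi^*(g)\le\omega^b$, is
\[
\omega^{\max\{a+b,\,b+a\}}.
\]
The same holds for $\gamma_\xi^*$.
\end{thm}

\begin{proof}
For the upper bound, apply Lemma \ref{compact} in a common refinement of two topologies that attain $\beta_\xi^*(f)$ and $\beta_\xi^*(g)$.

For the lower bound, let $\sigma<\omega^{a+b}$ and let $K$ be a $\sigma$-block. Extend $t_K$ by $0$ to a height $r$ on $C$, and write $r=\omega^a\cdot q+t$ with $t<\omega^a$. Then $q$ is a height and $q<\omega^b$. Each level of $q$ is the intersection of a closed set with an open set, and every open subset of $C$ is a countable disjoint union of clopen sets. So $C$ can be partitioned into compact sets $P_1,P_2,\dots$, each of which is a relatively open subset of a level of $q$.

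Put $g=j$ on $P_j$, and $f=\chi_{A_K}/g$. The function $g$ is locally constant on each level of $q$, so $\beta(g)\le\omega^b$. On each $P_j$, the function $t$ is a height with the same parity as $r$. Hence $\beta(f)\le\omega^a$ by Lemma \ref{odd}. Moreover $\beta(fg)=\beta(\chi_{A_K})=\sigma+1$.

Let $T$ be as in Proposition \ref{transfer}. Then $\beta_\xi^*(Tf)\le\omega^a$ and $\beta_\xi^*(Tg)\le\omega^b$. For each $\tau'\in\T_\xi$ there is a continuous $s:C\to(X,\tau')$ with $(Tf\cdot Tg)\circ s=fg$. Therefore $\beta_\xi^*(Tf\cdot Tg)\ge\sigma+1$. So the supremum is at least $\omega^{a+b}$, and by symmetry it is at least $\omega^{b+a}$. The statement about $\gamma_\xi^*$ follows from Corollary \ref{equalxi}.
\end{proof}

\end{document}
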